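\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\SO}{SO}
\numberwithin{equation}{section}

\title[Hadwiger's theorem on polytopes]{A short proof of Hadwiger's theorem for measurable valuations on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52B45, 52B11, 52A39}
\keywords{measurable valuation, polytopes, intrinsic volumes, orthogonal simplices}

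\begin{document}

\begin{abstract}
We give a short and self-contained proof of Knoerr's theorem that the intrinsic volumes span the space of measurable, translation and $\SO(n)$-invariant valuations on polytopes in $\R^n$. A simple valuation of this kind is represented by a single function on $\R^n$ that is odd in each variable. After mollification, this function vanishes to order $n$ at the origin, which forces the valuation to be a multiple of the volume.
\end{abstract}

\maketitle

\section{Introduction}

Let $\calP^n$ be the space of nonempty convex polytopes in $\R^n$ with the Hausdorff metric. A function $\varphi:\calP^n\to\R$ is a \emph{valuation} if
\[
\varphi(P\cup Q)+\varphi(P\cap Q)=\varphi(P)+\varphi(Q)
\]
whenever $P$, $Q$, and $P\cup Q$ belong to $\calP^n$. Valuations on convex bodies are defined in the same way. The basic rigid motion invariant examples are the intrinsic volumes $V_0,\dots,V_n$. Dehn's invariants show that there are many others on polytopes, so a characterization of the intrinsic volumes needs some regularity. For convex bodies, the classical result is the following.

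\begin{theorem}[Hadwiger \cite{Hadwiger57}]\label{thm:Hadwiger}
The continuous, translation and $\SO(n)$-invariant valuations on convex bodies in $\R^n$ are the linear combinations of $V_0,\dots,V_n$.
\end{theorem}

Hadwiger's proof, like the later ones by Klain \cite{Klain} and Chen \cite{Chen}, evaluates the valuation on bodies that are not polytopes. McMullen and Schneider \cite[Problem~15.4]{McMullenSchneider} asked whether the result survives if the valuation is only defined on $\calP^n$. Knoerr \cite{Knoerr} recently proved that it does, even when continuity is weakened to Borel measurability, and he went on to apply this in spherical and hyperbolic space \cite{KnoerrSphere,KnoerrHyperbolic}. The purpose of this article is to give a short proof of his theorem.

\begin{maintheorem}[Knoerr]\label{thm:A}
Every Borel measurable valuation $\varphi:\calP^n\to\R$ that is invariant under translations and under $\SO(n)$ is a linear combination of $V_0,\dots,V_n$.
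\end{maintheorem}

Since polytopes are dense among convex bodies, this contains Theorem~\ref{thm:Hadwiger}. As usual, the essential case is that of a \emph{simple} valuation, that is, one that vanishes on polytopes of dimension less than $n$.

\begin{maintheorem}[Knoerr]\label{thm:B}
Let $n\ge1$. If the valuation $\varphi$ in Theorem~\ref{thm:A} is simple, then $\varphi=\varphi([0,1]^n)\,V_n$.
\end{maintheorem}

Let us describe the argument. Dropping perpendiculars from a point $x$ to the faces of a polytope $P$ writes $P$ as a signed sum of orthogonal simplices, one for each flag $F$ of $P$. For $\varphi$ as in Theorem~\ref{thm:B}, this gives
\begin{equation}\label{eq:intro}
\varphi(P)=\sum_F f(T_F^{-1}x)\qquad\text{for every }x\in\R^n,
\end{equation}
where $T_F$ is an isometry that maps the origin to a vertex of $P$, and where $f:\R^n\to\R$ is independent of $P$ and odd in each variable. We use the freedom in $x$ twice. A good choice of $x$ shows that $f$ is locally bounded. Integrating in $x$ against a radial mollifier then replaces $f$ by a smooth function that is still odd in each variable, and hence vanishes to order $n$ at the origin. Thus $\varphi(P)=O(\diam(P)^n)$ for small polytopes with a bounded number of facets, and Theorem~\ref{thm:B} follows by cutting with a fine cubical grid.

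The proof in \cite{Knoerr}, which is the only earlier one we know of, splits $\varphi$ into homogeneous components by McMullen's polynomiality theorem \cite{McMullen} and shows that they are weakly continuous. It then treats degree $1$ with a refinement of Hadwiger's representation of weakly continuous valuations \cite{Hadwiger52}, the intermediate degrees with the canonical simplex decomposition and an induction on the dimension, and degree $n$ with a further theorem of Hadwiger. None of these results is used here.

Several of our ingredients are borrowed. Signed decompositions into orthogonal simplices go back to Schl\"afli \cite[\S25]{Schlaefli} and appear in \cite[Lemma~3.3]{Chen}. The closest earlier argument is Lotz's proof of the spherical Hadwiger theorem \cite[Section~4]{Lotz}. He establishes the analog of \eqref{eq:intro} for simplicial cones and, assuming that his odd function is integrable, integrates over the sphere, so that every term vanishes. Averages over the apex of a cone were used before that by Wang and Wu \cite{WangWu} and Lotz \cite{LotzMonotone} on the sphere, and by Fu \cite[Section~9]{Fu} in hyperbolic space, where they are combined with an a priori estimate on simplices. The way we pass from measurability to boundedness is adapted from \cite[Section~4.3]{Knoerr}, where a good rotation is chosen instead of a good point. What we add is the mollification in Proposition~\ref{prop:estimate}. It takes the place of the invariant average, which does not exist on $\R^n$, and it yields an estimate that handles all degrees of homogeneity at once.

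\subsection{Plan of the article}
Section~\ref{sec:background} contains two classical lemmas on simple valuations, with proofs. In Section~\ref{sec:representation} we establish \eqref{eq:intro} and the estimate for small polytopes. Theorems~\ref{thm:B} and~\ref{thm:A} are deduced in Section~\ref{sec:proofs}.

\section{Background}\label{sec:background}

About the intrinsic volumes we only need to know that they are continuous, isometry invariant valuations, that they do not depend on the dimension of the ambient space, and that $V_n$ is the volume on $\calP^n$; see \cite[Chapter~4]{Schneider}. We write $1_A$ for the indicator function of a set $A$ and $B_r$ for the closed ball of radius $r$ about the origin. We set $\sign0=0$, and $\varphi(\emptyset)=0$ for every valuation $\varphi$.

\subsection{Simple valuations}
For an affine subspace $E\subset\R^n$, let $\calP(E)$ be the set of polytopes in $E$. A valuation on $\calP(E)$ is called simple if it vanishes on polytopes of dimension less than $\dim E$.

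\begin{lemma}\label{lem:additive}
Let $\dim E\ge1$ and let $\varphi$ be a simple valuation on $\calP(E)$. If $P_1,\dots,P_N\in\calP(E)$ and $m_1,\dots,m_N\in\mathbb{Z}$ satisfy $\sum_i m_i1_{P_i}=0$ almost everywhere in $E$, then $\sum_i m_i\varphi(P_i)=0$.
\end{lemma}

\begin{proof}
We may discard the lower dimensional $P_i$. The facet hyperplanes of the remaining ones divide $E$ into finitely many closed cells. Since $\varphi$ is simple, $\varphi(P)=\varphi(P\cap H^+)+\varphi(P\cap H^-)$ for the two closed half-spaces $H^\pm$ bounded by any hyperplane of $E$. Cutting by one facet hyperplane after another, we find that $\varphi(P_i)$ is the sum of $\varphi(Z)$ over the cells $Z\subset P_i$. The resulting coefficient of $\varphi(Z)$ in $\sum_i m_i\varphi(P_i)$ is the constant value of $\sum_i m_i1_{P_i}$ on the interior of $Z$, which is zero.
\end{proof}

\subsection{Reflections}
The next lemma rests on the classical dissection of a simplex from its incenter; see \cite{Sah} and \cite[Proposition~8.3.1]{KlainRota}.

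\begin{lemma}\label{lem:reflection}
Let $n\ge1$ and let $\varphi:\calP^n\to\R$ be a simple, translation and $\SO(n)$-invariant valuation. Then $\varphi(T\Delta)=\varphi(\Delta)$ for every simplex $\Delta$ and every isometry $T$ of $\R^n$.
\end{lemma}

\begin{proof}
Fix a hyperplane reflection $\sigma$ and consider the simple valuation $\psi(P):=\varphi(P)-\varphi(\sigma P)$. If $T$ reverses orientation, then $\varphi(TP)=\varphi(\sigma P)$ and $\varphi(\sigma TP)=\varphi(P)$, so $\psi(TP)=-\psi(P)$. It suffices to show that $\psi(\Delta)=0$ for every $n$-dimensional simplex $\Delta$.

Let $G_0,\dots,G_n$ be the facets of $\Delta$, let $z$ be the center of the inscribed ball, and let $z_i$ be the point where this ball touches $G_i$. Subdividing $\Delta$ from $z$, and then each $G_i$ from $z_i$, dissects $\Delta$ into the simplices
\[
\Delta_{ij}:=\conv\bigl(\{z,z_i\}\cup(G_i\cap G_j)\bigr),\qquad i\ne j.
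\]
The point $z$ is equidistant from $z_i$ and $z_j$, and by Pythagoras' theorem so is every point of $G_i\cap G_j$. Hence the reflection that exchanges $z_i$ and $z_j$ maps $\Delta_{ij}$ to $\Delta_{ji}$. By Lemma~\ref{lem:additive}, $\psi(\Delta)=\sum_{i<j}\bigl(\psi(\Delta_{ij})+\psi(\Delta_{ji})\bigr)=0$.
\end{proof}

\section{Representation of simple valuations}\label{sec:representation}

\subsection{A signed decomposition into orthogonal simplices}
For $a\in\R^d$, set
\[
S(a):=\conv\{0,\ a_1e_1,\ a_1e_1+a_2e_2,\ \dots,\ a_1e_1+\dots+a_de_d\}
\]
and $\epsilon(a):=\sign(a_1\cdots a_d)$. For $d=0$, this means $S(a)=\{0\}$ and $\epsilon(a)=1$.

A \emph{flag} of a $d$-dimensional polytope $P$ is a chain $F=(F_0\subset\dots\subset F_d=P)$ of faces with $\dim F_k=k$. Let $F_0=\{v\}$, and let $u_k$ be the inner unit normal of $F_k$ at its facet $F_{k-1}$, taken within $\aff F_k$. The vectors $u_1,\dots,u_d$ are orthonormal, so
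\[
T_F:\R^d\to\aff P,\qquad T_F(a):=v+a_1u_1+\dots+a_du_d,
\]
is a bijective isometry. If $x=T_F(a)$, then $T_FS(a)$ is the convex hull of the orthogonal projections of $x$ to $\aff F_0,\dots,\aff F_d$.

The following is the Euclidean counterpart of the flag formula in \cite[Section~4]{Lotz}. It requires neither invariance nor regularity.

\begin{proposition}\label{prop:flags}
Let $P$ be a polytope, $E:=\aff P$, and let $\varphi$ be a simple valuation on $\calP(E)$. Then for every $x\in E$,
\[
\varphi(P)=\sum_F\epsilon(a_F)\,\varphi\bigl(T_FS(a_F)\bigr),\qquad a_F:=T_F^{-1}x,
\]
where the sum is over all flags of $P$.
\end{proposition}

\begin{proof}
We use induction on $d=\dim P$. There is nothing to prove for $d=0$, so let $d\ge1$. For a facet $G$ of $P$, let $t_G$ be the signed distance of $x$ from $\aff G$, counted positively on the side of $P$. We claim that
\begin{equation}\label{eq:cone}
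1_P=\sum_G\sign(t_G)\,1_{\conv(G\cup\{x\})}\qquad\text{almost everywhere in }E.
\end{equation}
Indeed, for almost every $y\in E$, we have $y\notin\partial P$, and the ray $\{x+s(y-x):s\ge1\}$ meets $\partial P$ only transversally and in relative interior points of facets. This ray meets $G$ if and only if $y\in\conv(G\cup\{x\})$. In that case it crosses $\aff G$ moving away from $x$, so it leaves $P$ if $t_G>0$ and enters $P$ if $t_G<0$. As the ray starts at $y$ and eventually stays outside $P$, the number of exits minus the number of entries is $1_P(y)$. This proves \eqref{eq:cone}, and Lemma~\ref{lem:additive} gives
\begin{equation}\label{eq:coneValuation}
\varphi(P)=\sum_G\sign(t_G)\,\varphi\bigl(\conv(G\cup\{x\})\bigr).
\end{equation}

Fix a facet $G$ and let $x'$ be the orthogonal projection of $x$ to $\aff G$. The flags $F$ of $P$ with $F_{d-1}=G$ correspond to the flags $F'$ of $G$. With $a_{F'}:=T_{F'}^{-1}x'$, we have
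\[
a_F=(a_{F'},t_G),\qquad T_FS(a_F)=\conv\bigl(T_{F'}S(a_{F'})\cup\{x\}\bigr).
\]
If $t_G\ne0$, then $Q\mapsto\varphi(\conv(Q\cup\{x\}))$ is a simple valuation on $\calP(\aff G)$. The induction hypothesis, applied to this valuation and the point $x'$, shows that the term of $G$ in \eqref{eq:coneValuation} is the sum of $\epsilon(a_F)\varphi(T_FS(a_F))$ over the flags with $F_{d-1}=G$. If $t_G=0$, the same is true because all these terms vanish. Summing over $G$ completes the proof.
\end{proof}

\subsection{Invariant and measurable simple valuations}
In this subsection, $n\ge1$ and $\varphi:\calP^n\to\R$ is a Borel measurable, translation and $\SO(n)$-invariant, simple valuation. Define
\[
f:\R^n\to\R,\qquad f(a):=\epsilon(a)\,\varphi(S(a)).
\]
This function is measurable, since $a\mapsto S(a)$ is continuous. Changing the sign of one coordinate of $a$ changes the sign of $\epsilon(a)$ and reflects $S(a)$, so $f$ is odd in each variable by Lemma~\ref{lem:reflection}. The same lemma turns Proposition~\ref{prop:flags} into
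\begin{equation}\label{eq:representation}
\varphi(P)=\sum_Ff(T_F^{-1}x)
\end{equation}
for every $n$-dimensional polytope $P$ and every $x\in\R^n$.

\begin{lemma}\label{lem:bounded}
The function $f$ is locally bounded.
\end{lemma}

\begin{proof}
Fix $r>0$. Since $f$ is measurable and real-valued, we can choose $M>0$ so large that the set $A:=\{a\in B_{2r}:|f(a)|>M\}$ satisfies
\[
(n+1)!\,\vol(A)<\vol(B_r).
\]
Let $\Delta\subset B_r$ be any $n$-dimensional simplex. It has $(n+1)!$ flags $F$, so there is a point $x\in B_r$ that lies in none of the sets $T_F(A)$. As $T_F(0)$ is a vertex of $\Delta$, we have $|T_F^{-1}x|=|x-T_F(0)|\le2r$. Therefore $|f(T_F^{-1}x)|\le M$ for every $F$, and \eqref{eq:representation} gives $|\varphi(\Delta)|\le(n+1)!\,M$. Since $S(a)\subset B_r$ for $a\in B_r$, it follows that $|f|\le(n+1)!\,M$ on $B_r$.
\end{proof}

\begin{proposition}\label{prop:estimate}
There is a constant $C\ge0$ such that
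\[
|\varphi(P)|\le C\,m^n\diam(P)^n
\]
for every $n$-dimensional polytope $P$ with at most $m$ facets and $\diam(P)\le1$.
\end{proposition}

\begin{proof}
Choose a radial function $\rho\in C_c^\infty(\R^n)$ with integral $1$. By Lemma~\ref{lem:bounded}, the convolution $g:=f*\rho$ is well defined and smooth. Since $\rho$ is even in each variable, $g$ is odd in each variable, so it vanishes on the coordinate hyperplanes. Hence
\[
g(b)=\int_0^{b_1}\!\!\cdots\int_0^{b_n}\partial_1\cdots\partial_ng(t)\,dt_n\cdots dt_1,
\]
and with $C:=\max_{B_1}|\partial_1\cdots\partial_ng|$ we obtain
\begin{equation}\label{eq:order}
|g(b)|\le C|b|^n\qquad\text{for }b\in B_1.
\end{equation}

Fix a point $p\in P$. As $\rho$ is radial and $T_F$ is an isometry, the substitution $x=T_F(a)$ gives
\[
\int_{\R^n}f(T_F^{-1}x)\,\rho(p-x)\,dx=\int_{\R^n}f(a)\,\rho(T_F^{-1}p-a)\,da=g(T_F^{-1}p).
\]
Multiplying \eqref{eq:representation} by $\rho(p-x)$ and integrating in $x$, we thus find
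\[
\varphi(P)=\sum_Fg(T_F^{-1}p).
\]
Here $|T_F^{-1}p|=|p-T_F(0)|\le\diam(P)\le1$. Moreover, $P$ has at most $m^n$ flags, because each $F_{k-1}$ is the intersection of $F_k$ with a facet of $P$. The claim now follows from \eqref{eq:order}.
\end{proof}

\section{Characterization of the intrinsic volumes}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
After subtracting $\varphi([0,1]^n)V_n$, we may assume that $\varphi([0,1]^n)=0$, and we have to show that $\varphi=0$. For an integer $k\ge\sqrt n$, tile $\R^n$ by the cubes $W=\frac1k(z+[0,1]^n)$, $z\in\mathbb{Z}^n$. The unit cube is dissected into $k^n$ of them, so $\varphi(W)=0$ for all $W$ by Lemma~\ref{lem:additive} and translation invariance.

Let $P$ be an $n$-dimensional polytope with $m$ facets. A cube that does not meet $\partial P$ is contained in $P$ or disjoint from it, so Lemma~\ref{lem:additive} gives
\[
\varphi(P)=\sum_{W\cap\partial P\ne\emptyset}\varphi(P\cap W).
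\]
The cubes in this sum lie in the $\sqrt n/k$-neighborhood of $\partial P$, whose volume is $O(k^{-1})$ as $k\to\infty$. Hence there are $O(k^{n-1})$ of them. Each $P\cap W$ is either lower dimensional, or it has at most $m+2n$ facets and diameter at most $\sqrt n/k\le1$. By Proposition~\ref{prop:estimate}, the terms are therefore $O(k^{-n})$, uniformly in $W$. Thus $\varphi(P)=O(k^{-1})$, and letting $k\to\infty$ gives $\varphi(P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
This is the standard reduction to the simple case, by induction on $n$. For $n=0$, the space $\calP^0$ has one element, on which $V_0=1$. Let $n\ge1$ and identify $\R^{n-1}$ with a coordinate hyperplane in $\R^n$. The restriction of $\varphi$ to $\calP^{n-1}$ satisfies the hypotheses in dimension $n-1$, so there are $c_0,\dots,c_{n-1}\in\R$ such that
\[
\psi:=\varphi-\sum_{j=0}^{n-1}c_jV_j
\]
vanishes on $\calP^{n-1}$. The valuation $\psi$ on $\calP^n$ is measurable as well as translation and $\SO(n)$-invariant. Every polytope of dimension less than $n$ can be moved into $\R^{n-1}$ by a translation and an element of $\SO(n)$, so $\psi$ is simple. By Theorem~\ref{thm:B}, it is a multiple of $V_n$.
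\end{proof}

\begin{remark}
Measurability entered only through the function $f$, for which Lebesgue measurability suffices. Theorem~\ref{thm:A} therefore remains true if Borel measurability of $\varphi$ is replaced by the assumption that, for $1\le d\le n$, the function $a\mapsto\varphi(S(a))$ is Lebesgue measurable on $\R^d$. Here $\R^d$ is regarded as a coordinate subspace of $\R^n$.
\end{remark}

\end{document}
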